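# Stable derivators and higher octahedra without models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stable monomorphism categories of a selfinjective algebra give its stable module category two structures finer than a triangulation: distinguished $n$-triangles for all $n$, and a stable derivator on finite diagrams. We prove that neither structure forces a triangulated category to have a model. Over every field we construct a strong stable derivator whose base is neither algebraic nor topological, although any $\aleph_2$ of its objects lie in an algebraic full triangulated subcategory. We also construct a category without a model which has distinguished $n$-triangles for all $n$ and is generated by five exceptional objects. In positive characteristic it is Hom-finite over a field.

## Introduction

In this paper $k$ is a field, $\Sigma$ denotes suspension, and a module over a small $k$-category is a contravariant $k$-linear functor to vector spaces. A triangulated category *has a model* if it admits a fully faithful exact functor to the homotopy category of a stable $\infty$-category. Stable categories of Frobenius categories have models, and so do all topological triangulated categories.

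Let $A$ be a selfinjective algebra. Ringel and Schmidmeier [RS] computed the Auslander-Reiten translation of the submodule category of $A$ by rotating triangles in $A\text{-}\underline{\rm mod}$. Xiong, Zhang and Zhang [XZZ] treated the monomorphism category $\mathcal S_n(A)$ by rotating chains of $n$ objects, and obtained periodicity from the formula ${\bf Rot}^{n+1}\cong\Sigma^{n-1}$. To show that their rotation is well defined, they leave the stable category and compute with modules.

Two axiom systems are designed to make such a return to the model unnecessary. The first, suggested in [BBD] and developed by Maltsiniotis [M1] and Künzer [Kü], asks for distinguished $n$-triangles for every $n$. The second is that of a stable derivator, due in various forms to Grothendieck, Heller, Keller and Franke (see [Ke], [M2], [Gr]). It supplies a category of coherent diagrams of every finite shape, and so includes all monomorphism categories, iterated any number of times. Groth and Šťovíček [GS] showed how rotations and $n$-triangles arise from a derivator.

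Does a triangulated category with one of these structures always have a model? Triangulated categories without models were found by Muro, Schwede and Strickland [MSS] and, over a field of characteristic zero, by Rizzardo and Van den Bergh [RV]. To my knowledge, no such category has been shown to carry either structure. We answer the question negatively for both.

*Over every field there is a strong stable derivator on finite direct categories whose base has no model, although every set of at most $\aleph_2$ objects of the base lies in an algebraic full triangulated subcategory* (Theorem 3.3).

*Over every field there is a triangulated category of infinite order which has a full exceptional sequence of length five and has no model. In positive characteristic it can be taken Hom-finite over a larger field* (Theorem 4.2).

Both examples are one-point extensions. The idea of gluing along a functor that exists only to finite order, with a top exterior class of a function field as the obstruction, is taken from [RV]. The use of large directed systems to make a cohomological functor non-representable goes back to Christensen, Keller and Neeman [CKN]. What is added here is that the vanishing of a single negative extension group gives the whole infinite hierarchy of axioms (Propositions 3.1 and 4.1).

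Section 1 fixes the axioms and extracts a consequence of having a model. Section 2 introduces the one-point extensions and the obstruction. The two examples occupy Sections 3 and 4. Our derivators are defined on finite diagrams, as in [Ke] and [M2]. We make no claim about derivators on all small categories, or about Hom-finite examples over an algebraically closed field.

## 1. Basics of chains, derivators and models

**1.1.** Let $\mathcal T$ be an additive category with a suspension $\Sigma$. Write ${\rm Mor}_n(\mathcal T)$ for the category of chains $a_1\to\cdots\to a_n$.

An *$n$-triangle* is a functor $\Theta$ from the poset $\{(i,j)\in\mathbb Z^2\mid 0\le j-i\le n+1\}$ to $\mathcal T$, which vanishes for $j-i\in\{0,n+1\}$, together with a natural isomorphism $\Theta_{j,i+n+1}\cong\Sigma\Theta_{ij}$. Its *base* is the chain $\Theta_{01}\to\cdots\to\Theta_{0n}$. A morphism of $n$-triangles amounts to maps $g_{ij}$, $0\le i<j\le n$, which commute with the structure maps in this range and with the maps $\Theta_{in}\to\Sigma\Theta_{0i}$.

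A *triangulation of infinite order* ([M1]; see also [Ba, §5]) consists of classes of *distinguished* $n$-triangles, for all $n\ge1$, satisfying the following.

**(T1)** The classes are closed under isomorphisms, and under the reindexing operations of [M1]: faces, degeneracies, translation and symmetry.

**(T2)** Every object of ${\rm Mor}_n(\mathcal T)$ is the base of a distinguished $n$-triangle.

**(T3)** Every morphism between the bases of two distinguished $n$-triangles extends to a morphism of $n$-triangles.

About the operations in (T1) we need only that they commute with additive functors that commute with $\Sigma$. The distinguished $2$-triangles form a triangulation in Verdier's sense. The rotation of [XZZ] sends the base of $\Theta$ to the chain $\Theta_{0n}\to\Theta_{1n}\to\cdots\to\Theta_{n-1,n}$.

Let $\mathcal H$ be a dg category closed under shifts and cones. Call a chain $a_1\to\cdots\to a_n$ of closed morphisms of degree zero *monic* if each arrow has a graded retraction. Put $a_0=0$. The *standard $n$-triangle* on a monic chain has
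$$\Theta_{ij}={\rm Cone}(a_i\to a_j),\qquad 0\le i<j\le n.$$
Up to conventional signs, its structure maps are the induced maps of cones and the projections $\Theta_{in}\to\Sigma a_i$. The $n$-triangles isomorphic to standard ones form a triangulation of infinite order of $H^0\mathcal H$ ([M1], [Kü], [GS]). They are preserved by dg functors.

**1.2.** A category is *finite direct* if its nerve has finitely many nondegenerate simplices. Finite posets are examples. A *strong stable derivator* is a strict $2$-functor $J\mapsto\mathbb D(J)$, $u\mapsto u^*$, from finite direct categories to categories, contravariant in $u$, with these properties.

**(D1)** Finite disjoint unions go to products.

**(D2)** A morphism in $\mathbb D(J)$ is invertible if it is so at every object of $J$.

**(D3)** Each $u^*$ has a left adjoint $u_!$ and a right adjoint $u_*$.

**(D4)** These adjoints are computed pointwise: the base change maps for comma categories are invertible.

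**(D5)** For each finite acyclic quiver $Q$, the functor $\mathbb D(J\times Q)\to{\rm Fun}(Q,\mathbb D(J))$ is full and dense.

**(D6)** There are zero objects, and a square is cartesian if and only if it is cocartesian.

The *base* $\mathbb D(\ast)$ is then triangulated.

A stable $\infty$-category $\mathcal C$ gives such a derivator, $\mathbb D_{\mathcal C}(J)={\rm h\,Fun}(J,\mathcal C)$. Exact functors induce strict morphisms of derivators which commute with $u_!$ and $u_*$ (see [Gr], [Le]). For the derivator of $A\text{-}\underline{\rm mod}$, the value at a chain of $n$ objects is the stable monomorphism category $\underline{\mathcal S_n(A)}$.

**1.3.** Let $I$ be a directed set. A *weak direct system* consists of

- stable $\infty$-categories $\mathcal C_\alpha$ for $\alpha\in I$;
- exact functors $F_{\alpha\beta}:\mathcal C_\alpha\to\mathcal C_\beta$ for $\alpha\le\beta$, with $F_{\alpha\alpha}={\rm id}$;
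- natural equivalences $\mu_{\alpha\beta\gamma}:F_{\beta\gamma}F_{\alpha\beta}\simeq F_{\alpha\gamma}$, which are identities if two indices agree.

We require that the two resulting equivalences $F_{\gamma\delta}F_{\beta\gamma}F_{\alpha\beta}\simeq F_{\alpha\delta}$ be homotopic. No further coherence is imposed, so the $\mathcal C_\alpha$ need not form a diagram of $\infty$-categories.

**Lemma 1.1.** *For a weak direct system, $\mathbb D(J)=\varinjlim\mathbb D_{\mathcal C_\alpha}(J)$ is a strong stable derivator. The canonical morphisms $\mathbb D_{\mathcal C_\alpha}\to\mathbb D$ commute with $u_!$ and $u_*$.*

**Proof.** Write $\mathbb D_\alpha=\mathbb D_{\mathcal C_\alpha}$. Homotopic natural equivalences induce the same natural isomorphism on ${\rm h\,Fun}(J,-)$. Hence the $\mu$'s satisfy the cocycle identity on the categories $\mathbb D_\alpha(J)$.

The objects of $\mathbb D(J)$ are the pairs $(\alpha,a)$ with $a\in\mathbb D_\alpha(J)$, and
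$$\operatorname{Hom}\big((\alpha,a),(\beta,b)\big)=\varinjlim_{\gamma\ge\alpha,\beta}\operatorname{Hom}(F_{\alpha\gamma}a,F_{\beta\gamma}b).$$
The transition maps are given by $F_{\gamma\delta}$ and conjugation by $\mu$. The $F$'s and $\mu$'s commute strictly with restriction in $J$, so $\mathbb D$ is a strict $2$-functor.

Any finite collection of objects and morphisms of $\mathbb D(J)$, with finitely many equations between them, comes from one $\mathbb D_\gamma(J)$, up to isomorphism. This gives (D1), (D2) and (D5).

Let $a\in\mathbb D_\alpha(J)$ and $u:J\to J'$. Since $F_{\alpha\gamma}$ commutes with $u_!$, the unit $a\to u^*u_!a$ remains a universal arrow in every later $\mathbb D_\gamma$. It is therefore a universal arrow in $\mathbb D$. The dual argument applies to $u_*$. This proves (D3) and the last assertion.

Zero objects pass to the colimit. The remaining conditions in (D4) and (D6) concern the invertibility of maps built from units and counits. Such a map is invertible in $\mathbb D$ if and only if it becomes invertible at some stage. So (D4) and (D6) hold too. ∎

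**1.4.** Let $\mathcal P$ be a small $k$-category. Write $D(\mathcal P)$ for the derived category of all $\mathcal P$-modules, and ${\rm per}\,\mathcal P$ for the homotopy category of bounded complexes of finitely generated projective modules. The following is the only consequence of a model that we use.

**Lemma 1.2.** *Let $\mathcal T$ have a model and contain ${\rm per}\,\mathcal P$ as a full triangulated subcategory. Let $e\in\mathcal T$.*

(i) *There is a complex $Z$ of $\mathcal P$-modules with $H^iZ\cong\mathcal T(-,\Sigma^ie)|_{\mathcal P}$ for all $i$, such that*
$$\mathcal T(Y,e)\cong\operatorname{Hom}_{D(\mathcal P)}(M,Z)$$
*whenever $Y\in{\rm per}\,\mathcal P$ is a projective resolution of a module $M$.*

(ii) *Suppose that $\mathcal T(\Sigma^ie,e)=0$ for $i>0$, and let $x_1,\dots,x_m$ be commuting endomorphisms of $e$. Then $Z$ can be chosen to be a complex of $\mathcal P[t_1,\dots,t_m]$-modules, with $t_j$ acting on cohomology as $x_j$.*

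**Proof.** Embed $\mathcal T$ in ${\rm h}\,\mathcal C$, with $\mathcal C$ stable. The mapping spectra between objects of $\mathcal P$ are concentrated in degree zero. Modules over such a spectral category form the derived $\infty$-category $\mathcal D(\mathcal P)$ ([SS, §5.1]). Taking mapping spectra out of the objects of $\mathcal P$ therefore gives an exact functor
$$\Phi:\mathcal C\to\mathcal D(\mathcal P),\qquad H^i(\Phi c)=\operatorname{Hom}(-,\Sigma^ic)|_{\mathcal P}.$$
By the Yoneda lemma, $\operatorname{Hom}(Y,c)\to\operatorname{Hom}(\Phi Y,\Phi c)$ is bijective for $Y\in\mathcal P$ and all $c$. Hence it is bijective for all $Y\in{\rm per}\,\mathcal P$.

If $Y$ resolves $M$, then the cohomology of $\Phi Y$ is $M$, in degree zero. So $\Phi Y\cong M$, and $Z=\Phi e$ satisfies (i).

In (ii) the mapping space from $e$ to itself is discrete. Thus the monoid map $\mathbb N^m\to\operatorname{End}(e)$ given by the $x_j$ defines a functor $B\mathbb N^m\to\mathcal C$. Its composite with $\Phi$ is an object of
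$${\rm Fun}(B\mathbb N^m,\mathcal D(\mathcal P))\simeq\mathcal D(\mathcal P[t_1,\dots,t_m]),$$
where the equivalence is the rectification of diagrams ([Lu, §1.3.4]). ∎

## 2. One-point extensions and an obstruction

**2.1.** For a complex $X$ of $\mathcal P$-modules we define a dg category $\mathcal H_X$. An object $a=(V,Y,\varphi)$ consists of

- a bounded complex $V$ of finite-dimensional vector spaces;
- a bounded complex $Y$ of finitely generated projective $\mathcal P$-modules;
- a cycle $\varphi:Y\to V\otimes_kX$ of degree one.

Let $|a|$ be the complex $(V\otimes X)\oplus Y$ with differential $\left(\begin{smallmatrix}d&\varphi\\0&d\end{smallmatrix}\right)$. Thus $a$ describes a degreewise split monomorphism $V\otimes X\subset|a|$ with cokernel $Y$.

A morphism $a\to a'$ of degree $i$ is a triple of graded maps of degree $i$,
$$f:V\to V',\qquad s:Y\to V'\otimes X,\qquad g:Y\to Y'.$$
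Triples are composed and differentiated like the matrices $\left(\begin{smallmatrix}f\otimes1&s\\0&g\end{smallmatrix}\right):|a|\to|a'|$. Shifts and cones are formed as for complexes, so $H^0\mathcal H_X$ is an algebraic triangulated category.

Put $e=(k,0,0)$ and identify $Y$ with $(0,Y,0)$. The morphism complexes are
$$\mathcal H_X(Y,Y')=\operatorname{Hom}(Y,Y'),\quad \mathcal H_X(Y,e)=\operatorname{Hom}(Y,X),\quad\mathcal H_X(e,Y)=0,\quad\mathcal H_X(e,e)=k.\tag{2.1}$$
The category $H^0\mathcal H_X$ is generated by $e$ and ${\rm per}\,\mathcal P$.

A chain map $\theta:X\to X'$ induces a dg functor $(V,Y,\varphi)\mapsto(V,Y,(1\otimes\theta)\varphi)$, strictly functorially in $\theta$. By (2.1), this is a quasi-equivalence when $\theta$ is a quasi-isomorphism.

**2.2.** Let $\Gamma$ be a small $k$-category. Let $\mathcal P(\Gamma)$ be the $k$-category whose modules are the four-term complexes
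$$N=(N^0\to N^1\to N^2\to N^3)$$
of $\Gamma$-modules. It is the tensor product of $\Gamma$ with the linear quiver on four vertices modulo paths of length two. We call the upper index the *position*, to distinguish it from the degree in $D(\mathcal P(\Gamma))$.

For a $\Gamma$-module $F$, let $SF$ be $F$ placed in position $0$. For $j\le2$ let $D_jF$ be the complex $F\xrightarrow{1}F$ in positions $j,j+1$. Let $D_3F$ be $F$ in position $3$. Then $\operatorname{Hom}(D_jF,N)=\operatorname{Hom}_\Gamma(F,N^j)$, so $D_j$ preserves finitely generated projectives. There is an exact sequence
$$0\to D_3F\to D_2F\to D_1F\to D_0F\to SF\to0.\tag{2.2}$$
Apply (2.2) to a projective resolution of $F$ and take the total complex. This gives isomorphisms, natural in $F$ and $N$,
$$\operatorname{Ext}^i_{\mathcal P(\Gamma)}(SF,N)\cong\operatorname{Hom}_{D(\Gamma)}(F,\Sigma^iN),\tag{2.3}$$
where on the right $N$ is regarded as a complex of $\Gamma$-modules.

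**2.3.** Fix an exact sequence of $\Gamma$-modules
$$0\to G\to C^0\to C^1\to C^2\to C^3\to F\to0,\tag{2.4}$$
with class $\eta\in\operatorname{Ext}^4_\Gamma(F,G)$. Regard $C$ as a $\mathcal P(\Gamma)$-module. An endomorphism $c$ of $C$ induces an endomorphism $\bar c$ of $F$.

For a projective $\Gamma$-module $Q$, (2.3) gives
$$\operatorname{Ext}^1(SQ,C)=\operatorname{Ext}^2(SQ,C)=0,\qquad\operatorname{Ext}^3(SQ,C)=\operatorname{Hom}_\Gamma(Q,F).\tag{2.5}$$
So a map $u:Q\to F$ determines a class $\xi_u$, and a triangle
$$\Sigma^2C\to X(u)\to SQ\xrightarrow{\ \xi_u\ }\Sigma^3C\tag{2.6}$$
in $D(\mathcal P(\Gamma))$. The cohomology of $X(u)$ is $SQ$ in degree $0$ and $C$ in degree $-2$.

**Lemma 2.1.** *Let $u:Q\to F$ and $u':Q'\to F$ be maps with $Q$ and $Q'$ projective.*

(i) $\operatorname{Hom}(X(u),\Sigma^{-1}X(u'))=0$.

(ii) *Taking cohomology identifies $\operatorname{Hom}(X(u),X(u'))$ with the set of pairs $(q,c)\in\operatorname{Hom}_\Gamma(Q,Q')\times\operatorname{End}(C)$ satisfying $u'q=\bar cu$.*

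(iii) *If $u$ is injective, then $\operatorname{Hom}(SQ',X(u))=0$.*

**Proof.** (i) Use (2.6) in both variables. Three of the four resulting groups are negative extension groups between modules. The fourth is $\operatorname{Ext}^1(SQ,C)=0$.

(ii) A morphism induces a morphism of the truncation triangles (2.6). By (2.5), compatibility with $\xi_u$ and $\xi_{u'}$ is the equation $u'q=\bar cu$. Conversely, any such pair extends to a morphism of triangles.

A morphism inducing zero on cohomology vanishes on $\Sigma^2C$, so it factors through a map $SQ\to X(u')$. This map is zero on $H^0$, so it factors through $\Sigma^2C$. It vanishes because $\operatorname{Ext}^2(SQ,C)=0$.

(iii) By (2.5) and (2.6), the group is the kernel of $u_*:\operatorname{Hom}(Q',Q)\to\operatorname{Hom}(Q',F)$. ∎

**Lemma 2.2.** *Assume that $\eta\ne0$ and that $\operatorname{End}_\Gamma(F)$ is a field. Let $Z\in D(\mathcal P(\Gamma))$ have cohomology $SF$ in degree $0$, $C$ in degree $-2$, and zero elsewhere. Then, for $Q$ projective, every map $SQ\to SF$ lifts to a morphism $SQ\to Z$.*

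**Proof.** There is a triangle $\Sigma^2C\to Z\to SF\xrightarrow{\xi}\Sigma^3C$. By (2.3), $\xi$ corresponds to a morphism $F\to\Sigma^3C$ in $D(\Gamma)$. Let $f\in\operatorname{End}_\Gamma(F)$ be its composite with the projection $\Sigma^3C\to F$.

The triangle
$$\Sigma^3G\to\Sigma^3C\to F\xrightarrow{\ \pm\eta\ }\Sigma^4G$$
shows that $\eta f=0$. So $f$ is not invertible, and hence $f=0$.

For $u:Q\to F$, the class $\xi\circ Su$ corresponds under (2.5) to $fu=0$. Thus $Su$ lifts to $Z$. ∎

Both examples will contain an object whose cohomology is as in Lemma 2.2, but which has the vanishing property of Lemma 2.1(iii).

## 3. A stable derivator without a model

**3.1.** We first adjoin to ${\rm per}\,\mathcal P$ an object represented by a direct system in the derived category.

**Proposition 3.1.** *Let $(X_\alpha)_{\alpha\in I}$ be a direct system in $D(\mathcal P)$ over a directed set, such that*
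$$\operatorname{Hom}(X_\alpha,\Sigma^{-1}X_\beta)=0\qquad(\alpha\le\beta).$$
*Then there is a strong stable derivator whose base $\mathcal T$ is the direct limit of the categories $H^0\mathcal H_{X_\alpha}$. The category $\mathcal T$ is $k$-linear and triangulated of infinite order. It is generated by the full subcategory ${\rm per}\,\mathcal P$ and an object $e$, and for $Y\in{\rm per}\,\mathcal P$,*
$$\bigoplus_i\mathcal T(e,\Sigma^ie)=k,\qquad\mathcal T(e,Y)=0,\qquad\mathcal T(Y,e)=\varinjlim\operatorname{Hom}_{D(\mathcal P)}(Y,X_\alpha).\tag{3.1}$$

**Proof.** Let $\mathcal C_X$ be the dg nerve of $\mathcal H_X$, a stable $\infty$-category. The map $0\to X$ gives a functor $\mathcal C_0\to\mathcal C_X$. By 2.1, $X\mapsto\mathcal C_X$ is a functor from complexes to stable $\infty$-categories under $\mathcal C_0$, and it sends quasi-isomorphisms to equivalences. It therefore factors through the localization $\mathcal D(\mathcal P)$ of the category of complexes at the quasi-isomorphisms ([Lu, §1.3.5]).

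Choose the $X_\alpha$ homotopically projective. Represent the transition maps by chain maps $\theta_{\alpha\beta}$, with $\theta_{\alpha\alpha}=1$, and let $F_{\alpha\beta}$ be the induced functors.

In $\mathcal D(\mathcal P)$, each component of the mapping space from $X_\alpha$ to $X_\gamma$ has fundamental group $\operatorname{Hom}(X_\alpha,\Sigma^{-1}X_\gamma)=0$. So there is exactly one homotopy class of paths from $\theta_{\beta\gamma}\theta_{\alpha\beta}$ to $\theta_{\alpha\gamma}$. It induces an equivalence $\mu_{\alpha\beta\gamma}$ under $\mathcal C_0$. For the same reason, the two resulting paths from $\theta_{\gamma\delta}\theta_{\beta\gamma}\theta_{\alpha\beta}$ to $\theta_{\alpha\delta}$ are homotopic. We have a weak direct system, and Lemma 1.1 gives the derivator.

The objects $e$ and $Y$ come from $\mathcal C_0$, on which the $\mu$'s are identities. Hence the morphism spaces between them are the direct limits of those given by (2.1). This proves (3.1) and the fullness of ${\rm per}\,\mathcal P$. Generation holds at each stage, and the transition functors are $k$-linear.

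Finally, call an $n$-triangle of $\mathcal T$ distinguished if it is isomorphic to the image of a distinguished one in some $H^0\mathcal H_{X_\alpha}$. The transition functors come from dg functors, so they preserve distinguished $n$-triangles. The $\mu$'s commute with $\Sigma$, being natural equivalences of exact functors. Axiom (T1) is inherited. The data in (T2) and (T3) are finite, so they come from a single stage, where these axioms hold. ∎

**3.2.** Next we choose the system so that no complex represents its limit.

**Proposition 3.2.** *Let $F$ be a $\Gamma$-module which is the directed union of finitely generated projective submodules $Q_\alpha$. Assume that $\operatorname{End}_\Gamma(F)$ is a field and that $\operatorname{proj.dim}F\ge4$. Then there is a direct system over $\mathcal P=\mathcal P(\Gamma)$ as in Proposition 3.1 for which $\mathcal T$ has no model.*

**Proof.** Choose (2.4) with $\eta\ne0$. Let $u_\alpha:Q_\alpha\to F$ be the inclusions, and put $X_\alpha=X(u_\alpha)$.

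For $\alpha\le\beta$, Lemma 2.1(ii) gives a unique morphism $X_\alpha\to X_\beta$ inducing the inclusion $Q_\alpha\subset Q_\beta$ and the identity of $C$. By uniqueness, these morphisms form a direct system. Lemma 2.1(i) is the hypothesis of Proposition 3.1.

By (3.1), the $\mathcal P$-module $\mathcal T(-,\Sigma^ie)|_{\mathcal P}$ is $\varinjlim H^iX_\alpha$. This is $SF$ for $i=0$, $C$ for $i=-2$, and zero otherwise.

Fix $\alpha$ with $Q_\alpha\ne0$. By (2.2), $SQ_\alpha$ has a resolution $Y\in{\rm per}\,\mathcal P$. By (3.1) and Lemma 2.1(iii),
$$\mathcal T(Y,e)=\varinjlim_\beta\operatorname{Hom}(SQ_\alpha,X_\beta)=0.$$

If $\mathcal T$ had a model, Lemma 1.2(i) would give a complex $Z$ with the above cohomology and with $\operatorname{Hom}(SQ_\alpha,Z)=0$. But by Lemma 2.2 the nonzero map $Su_\alpha$ lifts to $Z$. This is a contradiction. ∎

**3.3.** We use Mitchell's theorem [Mi]: for inverse systems of modules over a nonzero ring, indexed by a directed set of cofinality $\aleph_n$, the functor $\varprojlim^{\,n+1}$ is nonzero.

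**Theorem 3.3.** *For every field $k$ there is a strong stable derivator on finite direct categories whose base $\mathcal T$ has the following properties.*

(i) *$\mathcal T$ is $k$-linear and triangulated of infinite order.*

(ii) *Every set of at most $\aleph_2$ objects of $\mathcal T$ lies in a full triangulated subcategory which is algebraic.*

(iii) *$\mathcal T$ has no model. In particular, the derivator comes from no Frobenius category, dg category or stable $\infty$-category.*

**Proof.** Let $\Gamma$ be the $k$-linearization of the ordered set $\omega_3$. Its modules are the inverse systems of vector spaces on $\omega_3$.

Let $F$ be the constant system $k$. Let $Q_\beta\subset F$ be the subsystem which is $k$ at all $\alpha\le\beta$ and zero elsewhere. The $Q_\beta$ are representable, their union is $F$, and $\operatorname{End}(F)=k$. Since $\operatorname{Ext}^4(F,-)=\varprojlim^4$, Mitchell's theorem gives $\operatorname{proj.dim}F\ge4$. Propositions 3.1 and 3.2 now yield (i) and (iii).

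For (ii), let $\mathcal T_\beta\subset H^0\mathcal H_{X_\beta}$ be the triangulated subcategory generated by $e$ and the projectives $D_jQ_\alpha$ with $\alpha\le\beta$. It is algebraic. For $\alpha\le\beta\le\gamma$, the map $X_\beta\to X_\gamma$ induces an isomorphism on the values of the cohomology modules at $\alpha$. By (2.1) and (3.1), the exact functor $\mathcal T_\beta\to\mathcal T$ is therefore bijective on graded morphisms between the generators. Hence it is fully faithful.

Every object of $\mathcal T$ is built from $e$ and finitely many $D_jQ_\alpha$. So it lies in the essential image of some $\mathcal T_\beta$, and these images increase with $\beta$. Any $\aleph_2$ ordinals below $\omega_3$ have an upper bound in $\omega_3$, which proves (ii). ∎

**3.4. Example.** The base can also have a single generator. Let $|k|\ge\aleph_3$, let $\Gamma=k[x_1,\dots,x_4]$, and let $F$ be its quotient field. Then $F$ is the directed union of the free modules $f^{-1}\Gamma$, and $\operatorname{End}_\Gamma(F)=F$. By Osofsky's theorem [Os], $F$ has projective dimension $4$. Propositions 3.1 and 3.2 give a strong stable derivator whose base has no model. This base is generated, as a thick subcategory, by $e\oplus\bigoplus_jD_j\Gamma$.

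## 4. A Hom-finite example

The categories of Section 3 depend on uncountable directed sets. For triangulations of infinite order these can be avoided. We enlarge the endomorphism ring of $e$ instead.

**4.1.** Let $X$ be a nonzero bounded complex of finitely generated projective $\mathcal P$-modules. Let $K$ be a field with $k\subset K\subset\operatorname{End}_{D(\mathcal P)}(X)$. We do not assume that $K$ acts on the complex itself.

**Proposition 4.1.** *Assume that $\operatorname{Hom}(X,\Sigma^{-1}X)=0$. Then there is a $k$-linear triangulated category $\mathcal T$ of infinite order, generated by the full subcategory ${\rm per}\,\mathcal P$ and an object $e$, such that for $Y\in{\rm per}\,\mathcal P$,*
$$\bigoplus_i\mathcal T(e,\Sigma^ie)=K,\qquad\mathcal T(e,Y)=0,\qquad\mathcal T(Y,e)=\operatorname{Hom}_{D(\mathcal P)}(Y,X).\tag{4.1}$$
*The last equality is natural in $Y$ and respects the actions of $K$.*

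**Proof.** Write $\mathcal H=\mathcal H_X$. We construct a functor $j:H^0\mathcal H\to\mathcal T$ and transport the $n$-triangles along it.

**Step 1. The category.** Let $R$ be the following dg subalgebra of the endomorphism complex of $X$. In negative degrees it contains all graded maps. In degree zero it contains the chain maps whose class lies in $K$. In positive degrees it is zero. Then $H^0R=K$ and $H^{-1}R=0$.

For complexes $V,V'$ of vector spaces, define $\operatorname{Hom}_{\le0}(V,V')$ in the same way, allowing all chain maps in degree zero. We regard $\operatorname{Hom}_{\le0}(V,V')\otimes_kR$ as a subcomplex of $\operatorname{Hom}(V\otimes X,V'\otimes X)$.

For $a,a'\in\mathcal H$, let $\mathcal G(a,a')$ consist of the graded maps
$$\begin{pmatrix}f&s\\0&g\end{pmatrix}:|a|\to|a'|\qquad\text{with}\quad f\in\operatorname{Hom}_{\le0}(V,V')\otimes R.$$
These form a dg category $\mathcal G$, on which $\Sigma$ acts as an automorphism. Put $\mathcal T=H^0\mathcal G$.

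Closed morphisms of degree zero in $\mathcal H$ belong to $\mathcal G$, and so do all morphisms of degree $-1$. We obtain an additive functor $j:H^0\mathcal H\to\mathcal T$ which is the identity on objects and commutes with $\Sigma$. In particular, $\mathcal T$ is additive.

There is an exact sequence of complexes
$$0\to\operatorname{Hom}(Y,|a'|)\to\mathcal G(a,a')\to\operatorname{Hom}_{\le0}(V,V')\otimes R\to0.\tag{4.2}$$
It shows that $j$ is fully faithful on ${\rm per}\,\mathcal P$ and that (4.1) holds.

Put $\pi a=H^*(V)\otimes K$. As $H^{-1}R=0$, the cohomology of the last term of (4.2) in degree $i=0,-1$ is the space of $K$-linear maps $\pi a\to\pi a'$ of degree $i$. Thus $\pi$ is a functor from $\mathcal T$ to graded $K$-spaces. The five lemma, applied to the long exact sequence of (4.2), gives the following criterion.

$(\ast)$ *A morphism $w$ of $\mathcal T$ is invertible if $\pi w$ is invertible and the underlying map $|a|\to|a'|$ is a homotopy equivalence.*

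**Step 2. Another description of the morphisms.** Choose a $k$-subspace $L\subset R^0$ which contains $1$ and maps isomorphically onto $K$. Let $\mathcal M(a,a')$ be the complex of triangular matrices as above, now with $f\in\operatorname{Hom}(V,V')\otimes L$, without truncation. These complexes need not be closed under composition. They are, however, closed under composition with all graded morphisms of $\mathcal H$, on either side.

We claim that
$$\mathcal T(a,a')=H^0\mathcal M(a,a').\tag{4.3}$$
The complexes $\mathcal M$ and $\mathcal M\cap\mathcal G$ have the same cycles of degree zero and the same elements of degree $-1$. So they have the same $H^0$. Moreover,
$$\mathcal G(a,a')/(\mathcal M\cap\mathcal G)(a,a')\cong\operatorname{Hom}_{\le0}(V,V')\otimes(R/L),$$
and this complex has cohomology only in degrees $\le-2$. This proves (4.3). The identification respects composition with morphisms in the image of $j$.

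**Step 3. Every chain in $\mathcal T$ is isomorphic to the image of a chain in $H^0\mathcal H$.** We make two observations.

First, let $a=(V,Y,\varphi)$, and let $\theta$ be an automorphism of $\pi a$. Represent $\theta$ by a cycle $f\in\operatorname{Hom}^0(V,V)\otimes L$. It is a homotopy equivalence of $V\otimes X$, since $\theta^{-1}$ gives a homotopy inverse. Hence
$$\begin{pmatrix}f&0\\0&1\end{pmatrix}:(V,Y,\varphi)\to(V,Y,f\varphi)$$
is invertible in $\mathcal T$ by $(\ast)$. Its image under $\pi$ is $\theta$.

Second, suppose that $w:a\to a'$ is a morphism of $\mathcal T$ such that $\pi w$ is defined over $k$. Represent $w$ by a cycle $m$ of $\mathcal M$. Its upper left entry has the form $f_0\otimes1+d(h)$, where $f_0$ is a chain map and $h\in\operatorname{Hom}^{-1}(V,V')\otimes L$. Then $m-d\left(\begin{smallmatrix}h&0\\0&0\end{smallmatrix}\right)$ is a closed morphism of $\mathcal H$. So $w$ lies in the image of $j$.

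Now take a chain $a_1\to\cdots\to a_n$ in $\mathcal T$. A chain of finite-dimensional $K$-spaces is a direct sum of interval modules. Applying this in each degree, we find automorphisms of the $\pi a_i$ which transform all maps of the chain into matrices with entries $0$ and $1$. By the first observation these automorphisms are realized by isomorphisms in $\mathcal T$. By the second, the maps of the transformed chain lie in the image of $j$.

**Step 4. The axioms.** Call an $n$-triangle of $\mathcal T$ distinguished if it is isomorphic to $j\Theta$ for a distinguished $n$-triangle $\Theta$ of $H^0\mathcal H$. Axiom (T1) is inherited, and (T2) follows from Step 3.

For (T3), let $\Theta$ and $\Theta'$ be the standard $n$-triangles on monic chains $(a_i,\iota_i)$ and $(a'_i,\iota'_i)$. Let $(w_i)$ be a morphism between their bases in $\mathcal T$. By (4.3), represent $w_i$ by a cycle $m_i\in\mathcal M^0(a_i,a_i')$.

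We make the squares commute strictly, by induction on $i$. By (4.3) there is $h\in\mathcal M^{-1}(a_i,a'_{i+1})$ with
$$\iota_i'm_i-m_{i+1}\iota_i=d(h).$$
Let $r$ be a graded retraction of $\iota_i$ in $\mathcal H$. Then $hr$ lies in $\mathcal M$, and
$$\big(m_{i+1}+d(hr)\big)\iota_i=m_{i+1}\iota_i+d(h)=\iota_i'm_i.$$
So we replace $m_{i+1}$ by $m_{i+1}+d(hr)$, which represents the same morphism.

Once all squares commute, the matrices
$$\operatorname{diag}(\Sigma m_i,m_l):{\rm Cone}(a_i\to a_l)\to{\rm Cone}(a'_i\to a'_l),\qquad0\le i<l\le n,$$
are cycles of degree zero in $\mathcal M$. They commute with the induced maps of cones and with the projections to the $\Sigma a_i$. By 1.1 they define a morphism $j\Theta\to j\Theta'$ extending $(w_i)$. This proves (T3).

The functor $j$ is exact by construction, so $e$ and ${\rm per}\,\mathcal P$ generate $\mathcal T$. ∎

**4.2.** Let $K=k(x_1,x_2,x_3,x_4)$, with partial derivatives $\partial_1,\dots,\partial_4$. Put $k_0=k$ if $k$ has characteristic zero, and $k_0=k(x_1^p,\dots,x_4^p)$ if it has characteristic $p>0$. The $\partial_i$ are $k_0$-linear.

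**Theorem 4.2.** *There is a $k_0$-linear triangulated category $\mathcal T$ of infinite order with the following properties.*

(i) *$\mathcal T$ has a full exceptional sequence of five objects, each with endomorphism ring $K$.*

(ii) *In positive characteristic, $\bigoplus_i\mathcal T(a,\Sigma^ib)$ is finite-dimensional over $k_0$ for all $a,b\in\mathcal T$.*

(iii) *$\mathcal T$ has no model.*

**Proof.** We work over the ground field $k_0$, with $\Gamma=K$ and $\mathcal P=\mathcal P(K)$. Put $E=K[\varepsilon]/(\varepsilon^2)$, and take for (2.4) the sequence
$$0\to K\to E\xrightarrow{\ \varepsilon\ }E\xrightarrow{\ \varepsilon\ }E\xrightarrow{\ \varepsilon\ }E\to K\to0.$$
Let $X=X(1_K)$. By (2.2), $\mathcal P$ has finite global dimension, so we may take $X$ in ${\rm per}\,\mathcal P$.

For $\lambda\in K$, let $c_\lambda$ act on $C^{i-1}=E$ as multiplication by
$$\lambda+\partial_i(\lambda)\,\varepsilon,\qquad 1\le i\le4.$$
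By the Leibniz rule, $\lambda\mapsto c_\lambda$ is a $k_0$-algebra homomorphism $K\to\operatorname{End}_{\mathcal P}(C)$, and $\bar c_\lambda=\lambda$. By Lemma 2.1(ii), the pairs $(\lambda,c_\lambda)$ embed $K$ in $\operatorname{End}(X)$. By Lemma 2.1(i), Proposition 4.1 applies. Let $\mathcal T$ be the resulting category.

The sequence $D_3K,D_2K,D_1K,D_0K,e$ is exceptional and full by (4.1). This proves (i). In characteristic $p$ we have $[K:k_0]=p^4$. So (ii) holds for these generators, and hence in general.

It remains to prove (iii). Let $Y\in{\rm per}\,\mathcal P$ resolve $SK$. By (4.1) and Lemma 2.1(iii), $\mathcal T(Y,e)=0$.

Suppose that $\mathcal T$ has a model. Put $\Gamma'=K[t_1,\dots,t_4]$, and apply Lemma 1.2(ii) to $x_1,\dots,x_4\in\operatorname{End}(e)$. We obtain a complex $Z$ of $\mathcal P(\Gamma')$-modules such that
$$\operatorname{Hom}_{D(\mathcal P)}(SK,Z)=0.\tag{4.4}$$
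Its cohomology is $SK$ in degree $0$, with $t_i$ acting as $x_i$, and $C$ in degree $-2$, with $t_i$ acting as $c_{x_i}$.

Put $s_i=t_i-x_i$ and $F'=\Gamma'/(s_1,\dots,s_4)$. As $\Gamma'$-modules, $H^0Z=SF'$ and
$$C^{i-1}=\Gamma'/(s_i^2,\ s_l\ (l\ne i)).$$
The four extensions $0\to F'\to C^{i-1}\to F'\to0$ form a basis of $\operatorname{Ext}^1_{\Gamma'}(F',F')$. The Yoneda algebra $\operatorname{Ext}^*_{\Gamma'}(F',F')$ is the exterior algebra on this space. The class of
$$0\to F'\to C^0\to C^1\to C^2\to C^3\to F'\to0$$
is, up to sign, the product of the four basis vectors, so it is nonzero.

Since $\operatorname{End}_{\Gamma'}(F')=K$, Lemma 2.2 applies over $\Gamma'$. It shows that the nonzero map $S\Gamma'\to SF'$ lifts to $Z$. But $S\Gamma'$ is induced from the $\mathcal P$-module $SK$, so
$$\operatorname{Hom}_{D(\mathcal P)}(SK,Z)\cong\operatorname{Hom}_{D(\mathcal P(\Gamma'))}(S\Gamma',Z)\ne0.$$
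This contradicts (4.4). ∎
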